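\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Singular cooling states and aging of the total energy in a granular fluid of hard particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneous cooling state of $N$ inelastic hard spheres or disks in a periodic box is studied directly from the equations of motion. The scaling $N$-particle density on which the theory of aging in this state has been based is shown not to exist, whatever the number of particles, their diameter, and the inelasticity. Every scaling solution of the Liouville equation is concentrated on a hypersurface of phase space. The singular solutions with a finite collision rate are classified, and they exhibit full aging. For weak inelasticity, solutions arbitrarily close to equilibrium are constructed whose normalized energy correlation function is $(t'/t)^3$, up to a controlled error. No expansion in the density is used. This last result needs a connected configuration space and an arithmetic condition on the diameter. The condition is proved to hold, apart from countably many diameters, for any number of disks and any odd number of spheres.
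\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A system ages when its relaxation becomes slower as the measurement is started later. In the simplest case, known as full aging, the normalized correlation between two times $t'\leq t$ is a function of $t/t'$ alone. A freely cooling granular fluid is a natural place to look for this behavior. Hard particles with a constant coefficient of restitution $\alpha$ have no intrinsic energy scale. They are therefore expected to reach the homogeneous cooling state (HCS), in which the distribution evolves only by a rescaling of the velocities and the temperature follows Haff's law \cite{Ha83}.

Brey, Prados, Garc\'{\i}a de Soria, and Maynar \cite{BPGM07} showed that full aging follows if the $N$-particle Liouville equation has a probability density of this scaling form, as had been assumed in earlier work \cite{BDS97,DBL02}. For the autocorrelation function $C_{EE}$ of the total energy, they used the low density theory of Ref.~\cite{BGMR04} to obtain
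\begin{equation}
\label{cubic}
\phi_{EE}(t,t')\equiv\frac{C_{EE}(t,t')}{C_{EE}(t',t')}\simeq\left(\frac{t'}{t}\right)^{3}.
\end{equation}
Their simulations of disks agreed with this law even at densities where the Boltzmann equation does not apply. Two questions remained: whether the assumed density exists, and why the exponent is insensitive to the density of the fluid.

For the Boltzmann equation, the existence of a scaling solution is a theorem \cite{MM06}. For the Liouville equation, the evidence has come from simulations in variables that make the HCS stationary \cite{Lu01,BRM04}, and from moments of the two-body problem \cite{SB99}. If the scaling density is granted, its time derivative is an exact relaxation mode \cite{DBB08}. This fixes the response to a uniform change of temperature, but not the correlations of spontaneous fluctuations. Stationary states of dissipative systems are often expected to be singular \cite{Ru96}, but no proof for the granular fluid seems to have been given.

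This paper addresses both questions. The first has a negative answer in complete generality (Theorem~\ref{t1}). The HCS can exist only as a singular measure, and it then has an explicit representation from which full aging follows (Theorem~\ref{t2}). Regarding the second, exact cooling states close to equilibrium are constructed for which
\begin{equation}
\label{bound}
\left|\phi_{EE}(t,t')-\left(\frac{t'}{t}\right)^{3}\right|\leq C\sqrt{1-\alpha^2}\left(\frac{t'}{t}\right)^{2}
\end{equation}
for all $t\geq t'>0$ (Theorem~\ref{t3}). Neither a scaling hypothesis nor a kinetic equation enters the derivation. It is not claimed that these particular states attract smooth initial ensembles.

The model is defined in Sec.~\ref{s2}, where the singularity of the HCS is proved. The scaling solutions and their time-correlation functions are described in Sec.~\ref{s3}. Solutions close to equilibrium are constructed in Sec.~\ref{s4}, and their energy correlation function is computed in Sec.~\ref{s5}. The scope of the results is discussed in Sec.~\ref{s6}. The Appendix deals with the condition on the diameter.

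\section{The homogeneous cooling state of a finite system}
\label{s2}

The system consists of $N\geq2$ smooth hard particles of unit mass and diameter $\sigma<1/2$ in the unit torus of dimension $d\geq2$. The total momentum is conserved, so it has to vanish in a state whose velocity scale shrinks. It is set to zero from the outset, and only relative positions are kept. The singularity found below is thus unrelated to this trivial constraint.

The configuration $q$ then lies in a region $Q$ of a flat torus of dimension
\[
D=d(N-1).
\]
The velocity is a vector $v\in\mathbb{R}^D\setminus\{0\}$, and the energy is $E=|v|^2/2$. The point $\Gamma=(q,v)$ moves freely until it reaches the boundary $\partial Q$. If $\hat n$ is the unit normal there, the usual inelastic collision rule reads
\begin{equation}
\label{coll}
v'=v-(1+\alpha)(\hat n\cdot v)\hat n,\qquad |v'|^2=|v|^2(1-\eps c^2),
\end{equation}
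where $0<\alpha<1$, $\eps\equiv1-\alpha^2$, and $c\equiv|\hat n\cdot v|/|v|$. Points at contact are represented by their outgoing velocity.

A trajectory is called regular on a closed time interval if its collisions there are binary, nongrazing, and finite in number. Regular trajectories are unique both forward and backward in time. Let $\Phi_t$ be the evolution along them, and let $S_\lambda(q,v)=(q,\lambda v)$. The same symbols denote the action on probability measures, so that $\Phi_t\rho$ is the solution of the Liouville equation with initial condition $\rho$. The absence of an energy scale is expressed by
\begin{equation}
\label{sym}
\Phi_tS_\lambda=S_\lambda\Phi_{\lambda t}.
\end{equation}

Define the \emph{age} $A(\Gamma)\in[0,\infty]$ of a phase point as the supremum of the durations of the regular trajectories ending at $\Gamma$. It satisfies
\begin{equation}
\label{age}
A(\Phi_t\Gamma)=A(\Gamma)+t,\qquad A(S_\lambda\Gamma)=A(\Gamma)/\lambda .
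\end{equation}

\begin{theorem}
\label{t1}
Let $\rho$ be a probability measure whose trajectories are almost surely regular on $[0,t_1]$, with $t_1>0$. Suppose that $\Phi_{t_1}\rho=S_\lambda\rho$ for some $0<\lambda<1$. Then, with probability one,
\[
A=t_*\equiv\frac{\lambda t_1}{1-\lambda},
\]
and the energy of the backward trajectory diverges as the time $-t_*$ is approached. In particular, $\rho$ is carried by a set of zero phase volume.
\end{theorem}

\noindent\emph{Proof.} The map $\Psi=S_{1/\lambda}\Phi_{t_1}$ preserves $\rho$, and Eq.~(\ref{age}) gives $A\circ\Psi=\lambda(A+t_1)$. Hence $A\circ\Psi^k\geq t_1(\lambda+\dots+\lambda^k)$. Since $A\circ\Psi^k$ has the same law as $A$, it follows that $A\geq t_*$ almost surely.

The speed does not decrease backward in time. Therefore the limit
\[
w(\Gamma)=\lim_{s\uparrow t_*}|v(\Phi_{-s}\Gamma)|\in(0,\infty]
\]
exists. By Eq.~(\ref{sym}), $\Phi_{-s}\Psi=S_{1/\lambda}\Phi_{t_1-s/\lambda}$. Moreover, $s/\lambda-t_1$ increases to $t_*$ when $s$ does. Consequently $w\circ\Psi=w/\lambda$, and the law of $\ln w$ is invariant under a nonzero translation. This is possible only if $w=\infty$ almost surely. The backward trajectory then cannot be regular on $[-t_*,0]$, so $A=t_*$.

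By the second relation in Eq.~(\ref{age}), the set $A=t_*$ meets each ray $\{S_\lambda\Gamma:\lambda>0\}$ at most once. Its volume vanishes by Fubini's theorem. $\square$

\medskip

Thus no probability density is carried into a cooler copy of itself, even at a single later time. This excludes the density postulated in Ref.~\cite{BPGM07}.

Inelastic collapse does not provide an exception. Suppose that trajectories are continued through it by any rule that does not increase the energy and leaves the motion unchanged when at most one pair is in contact. Each collision multiplies phase volume by $\alpha^2$. Consider the points that have had at least $k$ collisions in the preceding time $t_1$, at speeds below $R$. Parametrizing them by the time and outgoing state of the $k$th last collision bounds their volume by $\alpha^{2(k-1)}t_1$ times the flux through $\partial Q$ at speeds below $R$. This tends to zero as $k\to\infty$, while grazing and multiple collisions affect only a null set. If the state at time $t_1$ has a density, almost all its trajectories were therefore regular on $[0,t_1]$, and Theorem~\ref{t1} applies.

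Suppose now that $\Phi_t\rho=S_{\lambda(t)}\rho$ for all $t\geq0$, and that some energy is lost. Comparing ages gives $\lambda(t)=t_*/(t_*+t)$, which is Haff's law. It is natural to shift the origin of time so that the clock shows the age. From now on, an HCS will mean a family of probability measures $\rho_t$, $t>0$, carried by regular trajectories and such that
\begin{equation}
\label{hcs}
\Phi_s\rho_t=\rho_{t+s},\qquad \rho_t=S_{1/t}\rho_1 .
\end{equation}
By Theorem~\ref{t1}, $A=t$ in the state $\rho_t$. Any such family can be made spatially homogeneous and symmetric by distributing the center of mass uniformly and averaging over particle labels. This does not affect the statistics of the energy.

\section{Scaling solutions and their time-correlation functions}
\label{s3}

Let $x=(q,\hat v)$ be an outgoing state at a collision, normalized to unit speed. Denote by $\ell(x)$ the length of the following free path in $Q$, and by $c(x)$ the value of $c$ at the collision that ends it. That collision multiplies the speed by
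\[
r(x)=[1-\eps c(x)^2]^{1/2}.
\]
Let $F(x)$ be the new outgoing state, again normalized to unit speed. For an orbit of $F$ that is regular in both directions, adding the previous flight times gives the age of $x$,
\begin{equation}
\label{a}
a(x)=\sum_{k\geq1}\ell(F^{-k}x)\prod_{j=1}^{k}r(F^{-j}x),\qquad a\circ F=r\,(a+\ell).
\end{equation}

\begin{theorem}
\label{t2}
The HCS with a finite mean collision rate are in one-to-one correspondence with the $F$-invariant probability measures $\mu$ that are carried by regular orbits with $a<\infty$. The average of an observable $X(q,v)$ is
\begin{equation}
\label{rep}
\langle X(t)\rangle=\frac1\Lambda\int\mu(dx)\int_0^{\ell(x)}\frac{ds}{a(x)+s}\,
X\!\left(q+s\hat v,\frac{a(x)+s}{t}\,\hat v\right),
\end{equation}
where $\Lambda=-\int\ln r\,d\mu$. The condition $a<\infty$ holds whenever $\max(\ln\ell,0)$ is $\mu$-integrable.
\end{theorem}

\noindent\emph{Proof.} On the hypersurface $A=1$, consider the flow
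\[
\Theta_\tau=S_{e^\tau}\Phi_{e^\tau-1}.
\]
Equation (\ref{hcs}) says that $\rho_1$ is invariant under it. Almost every trajectory has infinitely many collisions in the past, because its energy diverges there. It also has infinitely many in the future. Otherwise $t|v(t)|$, whose law does not depend on $t$, would tend to infinity.

The collisions thus form a cross section of $\Theta$. Its point labeled by $x$ has speed $a(x)$, the return map is $F$, and the return time is $\ln(1+\ell/a)$. Invariant measures of such a flow with a finite crossing rate are precisely those of the form $\mu(dx)\,d\tau$, with $\mu$ finite and invariant under the return map \cite{AK42}. After a path of length $s$, the rescaled speed is $a+s$, and $d\tau=ds/(a+s)$. This gives Eq.~(\ref{rep}), up to normalization.

Conversely, let $\mu$ be as in the statement. The return times are positive, so by recurrence their sums diverge in both directions. The trajectories are therefore regular for all $t>0$. By Eq.~(\ref{a}),
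\[
\ln(1+\ell/a)=-\ln r+\ln a\circ F-\ln a .
\]
The left hand side is positive, $\ln r$ is bounded, and $(\ln a\circ F^k-\ln a)/k$ tends to zero in probability. The ergodic theorem shows that the mean return time is $\Lambda$, which fixes the normalization.

Finally, $r<1$ at regular collisions, so the products in Eq.~(\ref{a}) decay exponentially almost surely. Under the integrability condition, $\ell(F^{-k}x)$ grows more slowly than any exponential, and the series converges. $\square$

\medskip

Equation (\ref{rep}) is a deterministic counterpart of the Lamperti representation of self-similar processes and of the entrance law of Bertoin and Yor \cite{La72}. The flow $\Theta$ is the stationary representation of Refs.~\cite{Lu01,BRM04}, with the origin of time fixed by the age.

The scaling argument of Refs.~\cite{DBL02,BPGM07} now applies to states that do exist. Let $X$ and $Y$ be square integrable, and homogeneous in the velocities with degrees $j$ and $k$. Since $\Phi_{t-1}=S_{1/t}\Theta_{\ln t}$,
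\begin{equation}
\label{full}
C_{XY}(t,t')=t^{-j}\,t'^{\,-k}\,\mathrm{Cov}_{\rho_1}\!\left(X\circ\Theta_{\ln(t/t')},Y\right).
\end{equation}
After normalization this depends only on $t/t'$. Full aging is therefore exact for all $t\geq t'>0$.

The exponent in Eq.~(\ref{cubic}) is not a consequence of scaling alone. For instance, let two particles bounce head on around the torus while the others rest out of their way. This periodic orbit of $F$ gives an HCS for every $\alpha$. In it, $(t/t')^2\phi_{EE}$ is a periodic function of $\ln(t/t')$, with period $|\ln\alpha|$. Chaotic states are needed to obtain the cubic law.

\section{Cooling states close to equilibrium}
\label{s4}

In this section and the next, the interior of $Q$ is assumed to be connected. Let $T$ be the map $F$ for $\alpha=1$, and let $\nu$ be its invariant probability measure, given by the microcanonical flux through $\partial Q$. The equilibrium rate of dissipation is measured by
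\begin{equation}
\label{K0}
K_0=\frac{\langle c^2\rangle_\nu}{2\langle\ell\rangle_\nu}.
\end{equation}
The diameter $\sigma$ will be called \emph{exceptional} if $K_0$ is algebraic over the field $\mathbb{Q}(\sigma)$. It is proved in the Appendix that for even $D$ there are at most countably many exceptional diameters. This covers any number of disks and any odd number of spheres.

Three known results are needed.

(a) The measure $\nu$ is ergodic for $T$, and all its Lyapunov exponents are nonzero. This is the Boltzmann--Sinai hypothesis, whose proof was completed by Sim\'anyi \cite{Si13}.

(b) Hard ball systems satisfy the hypotheses of the coding theorem of Araujo, Lima, and Poletti \cite{ALP}. In particular, there is a function $0<\varrho\leq1$, with $\ln\varrho\in L^1(\nu)$, such that $T$ is smooth and $\|dT\|\leq1/\varrho(x)$ in the ball of radius $\varrho(x)$ about $x$. The theorem is used in the form given in Ref.~\cite{LOP}, Theorem 3.1, items (C2) and (C3). It provides a Markov shift $\theta$ on a countable alphabet, and a map $\Pi$ from its sequences to points with regular orbits, with the following properties:
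\begin{itemize}
\item $\Pi\theta=T\Pi$, and $\nu$ is the image of a shift-invariant probability measure.
\item If $\omega_j=\omega'_j$ for $|j|\leq k$, then $\mathrm{dist}(\Pi\omega,\Pi\omega')\leq C_0\kappa^k$, with $\kappa<1$.
\item Every point $\Pi\omega$ has a splitting into exponentially stable and unstable subspaces, which is continuous in $\omega$.
\end{itemize}

(c) A compact hyperbolic set persists under $C^1$-small perturbations of the map, through a conjugacy close to the identity. Two perturbed orbits that remain close for $|j|\leq k$ are exponentially close in $k$ at $j=0$, with constants uniform in the perturbation (Ref.~\cite{KH95}, Secs.~6.4 and 18.2).

The first step, which follows an idea of Katok \cite{Ka80}, is to find long pieces of a typical elastic orbit that can be joined freely. Since $\ln\varrho$ is integrable, the set
\[
G=\{x:\ \varrho(T^kx)\geq b\,\kappa^{|k|/2}\ \text{for all }k\in\mathbb{Z}\}
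\]
has positive measure for some $b>0$. Fix $J$ such that $C_0\kappa^J<b$. By recurrence and the ergodic theorem, there is a sequence $\omega$ with the following two properties. First, $x=\Pi\omega$ belongs to $G$, and the averages of $\ell$ and of all bounded continuous functions along its orbit converge to their $\nu$ averages. Second, there are infinitely many $n>J$ such that $T^nx\in G$ and $\omega_{n+j}=\omega_j$ for $|j|\leq J$.

For these $n$, put $W_n=\omega_0\cdots\omega_{n-1}$. Any concatenation of such words is an allowed sequence. If it has $W_n$ at the positions $0,\dots,n-1$, it agrees with $\omega$ from $-J$ to $n+J$. With $k^*=\min(k,n-k)$, its orbit $y_k$ then satisfies
\[
\mathrm{dist}(y_k,T^kx)\leq C_0\kappa^{J+k^*}<b\,\kappa^{k^*/2}\leq\varrho(T^kx),\qquad 0\leq k\leq n .
\]
The free path is the distance between consecutive collision points, so $|d\ell|\leq C(1+\|dT\|)$. Hence $|\ell(y_k)-\ell(T^kx)|\leq C\kappa^{k^*/2}$. Both errors have bounded sums over $k$. As $n\to\infty$, the empirical distribution of $y_0,\dots,y_{n-1}$ therefore tends weakly to $\nu$, and the mean of $\ell$ tends to $\langle\ell\rangle_\nu$. The convergence is uniform in the rest of the concatenation.

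In particular, the periodic orbit obtained by repeating $W_n$ has a ratio
\[
K_n=\frac{\sum c^2}{2\sum\ell}
\]
that tends to $K_0$. The positions, velocities, and flight lengths of this orbit solve polynomial equations with coefficients in $\mathbb{Q}(\sigma)$. The solution is isolated, because the orbit is hyperbolic. By the Tarski--Seidenberg principle \cite{BCR98}, its coordinates are algebraic over $\mathbb{Q}(\sigma)$, and so is $K_n$.

If $\sigma$ is not exceptional, no $K_n$ can equal $K_0$. The convergent sequence $K_n$ is then not eventually constant, and there are arbitrarily large $n,n'$ with
\begin{equation}
\label{nondeg}
K_n\neq K_{n'} .
\end{equation}
This inequality will guarantee that the energy has fluctuations of normal size.

Fix such a pair. Let the symbol $0$ stand for $W_n$ repeated $n'$ times, and the symbol $1$ for $W_{n'}$ repeated $n$ times. Both words have length $p=nn'$. The sequences $z\in\{0,1\}^{\mathbb{Z}}$ and their intermediate shifts code a compact $T$-invariant set that avoids the singularities. It is uniformly hyperbolic, by compactness and the continuity of the splitting.

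The map $F$ is $T$ followed by multiplication of the normal velocity by $\alpha$ and normalization. Near this set it differs from $T$ by $O(\eps)$ in the $C^1$ norm. By (c), for small $\eps$ there are maps $\Pi_\alpha$ on $\{0,1\}^{\mathbb{Z}}$ such that
\[
F^p\Pi_\alpha=\Pi_\alpha\theta ,
\]
where $\theta$ now shifts binary sequences. They converge uniformly as $\eps\to0$. Altering only the symbols $z_j$ with $|j|\geq k$ changes $\Pi_\alpha z$ by an amount exponentially small in $k$, uniformly in $\eps$.

Let $P$ be the law of independent and equiprobable symbols. The measure
\begin{equation}
\label{mu}
\mu_\alpha=\frac1p\sum_{j=0}^{p-1}F^j\Pi_\alpha P
\end{equation}
is invariant and ergodic, and $\ell$ is bounded on its support. By Theorem~\ref{t2}, it defines an exact HCS.

\section{Energy time correlation function beyond the dilute limit}
\label{s5}

\begin{theorem}
\label{t3}
Let the interior of $Q$ be connected, and let $\sigma$ be nonexceptional. Fix $\eta>0$ and finitely many continuous functions of $(q,v/|v|)$. For all sufficiently small $\eps$ there is an HCS with the following properties.

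(i) The averages of the chosen functions are within $\eta$ of their microcanonical values, and
\[
\langle E(t)\rangle=\frac{1+O(\eps)}{2(\eps Kt)^2},\qquad |K-K_0|<\eta .
\]

(ii) Uniformly for $t\geq t'>0$,
\begin{equation}
\label{main}
\frac{C_{EE}(t,t')}{\langle E(t)\rangle\langle E(t')\rangle}=\eps\,e\,\frac{t'}{t}+O(\eps^{3/2}),
\end{equation}
where the amplitude $e$ has a strictly positive limit as $\eps\to0$.

Consequently, Eq.~(\ref{bound}) holds with $C$ independent of $\eps$, $t$, and $t'$.
\end{theorem}

\noindent\emph{Proof.} The states are those defined by Eq.~(\ref{mu}). The idea is that the inverse speed $u(t)=1/|v(t)|$ is, up to a small error, a linear function of time plus a martingale. Constants below may depend on the chosen words, but not on $\eps$ or on time. Expectation with respect to $P$ is denoted by $\E$ or by a bar, and $f_k\equiv f\circ\theta^k$.

Start a trajectory at $x_0=\Pi_\alpha z$ with unit speed, and set the clock to its age, $t_0=a(x_0)$. Group the collisions in blocks of $p$. Let $t_k$ be the time at which block $k$ begins, and $u_k=u(t_k)$. Then $u_0=1$ and
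\begin{equation}
\label{rec}
u_{k+1}=u_k(1+\eps\gamma_k),\qquad t_{k+1}=t_k+u_k\beta_k .
\end{equation}
Here, with $x_j=F^jx_0$,
\[
1+\eps\gamma=\prod_{j=0}^{p-1}r(x_j)^{-1},\qquad
\beta=\sum_{j=0}^{p-1}\ell(x_j)\prod_{i=0}^{j-1}r(x_i)^{-1}.
\]

Call a function of $z$ \emph{local} if it is bounded and changes by at most $C\kappa^k$ when only symbols with $|j|\geq k$ are altered. The bound and the constants $C$ and $\kappa<1$ must be independent of $\eps$. The functions $\gamma$ and $\beta$ are local and bounded away from zero. As $\eps\to0$, they converge uniformly to the elastic block sums $\sum c^2/2$ and $\sum\ell$.

On the support of $\mu_\alpha$, both $\ell$ and $(1-r)/\eps$ lie between positive constants. Equations (\ref{a}) and (\ref{rec}) therefore give
\begin{equation}
\label{apriori}
C^{-1}\eps t\leq u(t)\leq C\eps t,\qquad
\eps\sum_{j=0}^{k-1}u_j^{\,i}\leq Cu_k^{\,i}\quad(i=1,2).
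\end{equation}

Let $\E_k$ denote conditioning on all $z_j$ with $j<k$, and put $\tilde u_k=\E_ku_k$ and $\tilde t_k=\E_kt_k$. Altering the remaining symbols changes $\gamma_j$ and $\beta_j$, for $j<k$, by $O(\kappa^{k-j})$. Summing these changes in Eq.~(\ref{rec}), and using $t_0=O(1/\eps)$, yields
\begin{equation}
\label{cond}
|\tilde u_k-u_k|\leq C\eps u_k,\qquad |\tilde t_k-t_k|\leq C(u_k+\eps^{-1}).
\end{equation}

Every local function $f$ has a Gordin decomposition \cite{Go69},
\begin{equation}
\label{gordin}
f_k-\bar f=m_k+h_k-h_{k+1},
\end{equation}
where
\[
m=\sum_{j\in\mathbb{Z}}(\E_1-\E_0)f_j,\qquad
h=\sum_{j\geq0}\E_0(f_j-\bar f)-\sum_{j<0}(f_j-\E_0f_j).
\]
The $j$th terms are $O(\kappa^{|j|})$, and they change by $O(\kappa^{k-|j|})$ when symbols beyond $k$ are altered. Thus $m$ and $h$ are local, with a larger $\kappa$. Moreover, $m_k$ depends only on the symbols $z_j$ with $j\leq k$, and $\E_km_k=0$. Summation by parts, the monotonicity of $u_j$, and Eqs.~(\ref{apriori}) and (\ref{cond}) give
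\begin{equation}
\label{mart}
\sum_{j=0}^{k-1}u_j^{\,i}(f_j-\bar f)=\sum_{j=0}^{k-1}\tilde u_j^{\,i}\,m_j+O(u_k^{\,i}),\qquad i=1,2 .
\end{equation}
The sum on the right is a martingale, and the bound on the remainder is deterministic.

For $t\geq\eps^{-2}$, let $k(t)$ be the first $k$ with $\tilde t_k\geq t$. It is a bounded stopping time, nondecreasing in $t$. Equations (\ref{rec})--(\ref{cond}) imply $t_{k(t)}=t[1+O(\eps)]$. Each block near time $t$ lasts at least a constant times $\eps t$, so only a bounded number of blocks separate $t$ from $t_{k(t)}$. Hence $u(t)=u_{k(t)}[1+O(\eps)]$.

Define
\[
K=\bar\gamma/\bar\beta,\qquad \xi=\gamma-K\beta,\qquad \delta(t)=\frac{u(t)}{\eps Kt}-1 .
\]
The function $\xi$ has zero mean, and from now on $m$ and $h$ refer to its decomposition. By Eq.~(\ref{rec}),
\[
u_k-\eps Kt_k=1-\eps Kt_0+\eps\sum_{j=0}^{k-1}u_j\xi_j .
\]
The initial term is $O(1)$. Equation (\ref{mart}) then gives
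\begin{equation}
\label{delta}
\delta(t)=\frac{M(t)}{t}+O(\eps),\qquad M(t)=\frac1K\sum_{j=0}^{k(t)-1}\tilde u_jm_j .
\end{equation}
By optional stopping, $\E M(t)=0$ and
\begin{equation}
\label{frozen}
\E[M(t)M(t')]=\E M(t')^2,\qquad t\geq t' .
\end{equation}
The quadratic variation of $M$ is at most $C\eps t^2$, by Eq.~(\ref{apriori}). Burkholder's inequality \cite{HH80} gives $\E M(t)^4\leq C\eps^2t^4$, so that
\begin{equation}
\label{mom}
\E\,\delta(t)=O(\eps),\qquad \E\,\delta(t)^4=O(\eps^2).
\end{equation}

To evaluate the variance, let $U=\E\sum_{j<k(t)}u_j^2$. Applying Eq.~(\ref{mart}) with $i=2$ and $f=m^2$, and stopping at $k(t)$, gives
\[
K^2\,\E M(t)^2=\overline{m^2}\,U+O(\eps^2t^2).
\]
Next, sum the identity $u_{j+1}^2-u_j^2=u_j^2(2\eps\gamma_j+\eps^2\gamma_j^2)$, and apply Eq.~(\ref{mart}) with $f=\gamma$. The result is
\[
\E u_{k(t)}^2=2\eps\bar\gamma\,U+O(\eps^3t^2).
\]
By Eq.~(\ref{mom}), the left hand side is $(\eps Kt)^2[1+O(\eps)]$. Eliminating $U$,
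\[
\E M(t)^2=\frac{\overline{m^2}}{2\bar\gamma}\,\eps t^2+O(\eps^2t^2).
\]
Together with Eqs.~(\ref{delta}) and (\ref{frozen}), this yields
\begin{equation}
\label{cov}
\E[\delta(t)\delta(t')]=\frac{\overline{m^2}}{2\bar\gamma}\,\eps\,\frac{t'}{t}+O(\eps^{3/2}),\qquad t\geq t'\geq\eps^{-2}.
\end{equation}

These estimates can be transferred to the HCS. The quantity $\delta(t)$ is a bounded function of the rescaled point $S_t\Gamma(t)$, which evolves under $\Theta$. This flow is ergodic because $\mu_\alpha$ is. Average Eqs.~(\ref{mom}) and (\ref{cov}) over $\ln t'$ at fixed $t/t'$. By the ergodic theorem and bounded convergence, the same estimates hold for the HCS averages, now for all $t\geq t'>0$.

The energy is
\[
E(t)=\frac{[1+\delta(t)]^{-2}}{2(\eps Kt)^2}.
\]
By Eq.~(\ref{apriori}), $1+\delta$ stays between positive constants, so $(1+\delta)^{-2}=1-2\delta+O(\delta^2)$. Equations (\ref{mom}) and (\ref{cov}) now give the mean energy stated in (i), and Eq.~(\ref{main}) with
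\begin{equation}
e=2\,\overline{m^2}/\bar\gamma .
\end{equation}

The series defining $m$ and $h$ converge uniformly in $\eps$. Thus $e$ has a limit, obtained from the elastic block sums. If this limit were zero, Eq.~(\ref{gordin}) would give $\xi=h-h\circ\theta$ for $\alpha=1$. The equality would hold everywhere, since all these functions are continuous and $P$ has full support. Evaluating it on the two constant sequences would give $K_n=K=K_{n'}$, contradicting Eq.~(\ref{nondeg}). The limit is therefore positive. Since $\langle E(t)\rangle$ is exactly proportional to $t^{-2}$, dividing Eq.~(\ref{main}) by its value at $t=t'$ proves Eq.~(\ref{bound}).

It remains to complete (i). In Eq.~(\ref{rep}), the weight $1/(a+s)$ equals $\eps K(1+\delta)$. The law of $(q,v/|v|)$ thus differs from the normalized measure $\mu_\alpha(dx)\,ds$ by $O(\eps^{1/2})$ in total variation. Let first $\eps\to0$ and then $n,n'\to\infty$. By Sec.~\ref{s4}, the collision measures tend weakly to $\nu$, and the means of $\ell$ tend to $\langle\ell\rangle_\nu$. Hence the normalized measures tend to $\nu(dx)\,ds/\langle\ell\rangle_\nu$, which is the microcanonical ensemble, and $K$ tends to $K_0$. It suffices to fix $n$ and $n'$ large enough and then take $\eps$ small. $\square$

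\section{Discussion}
\label{s6}

The existence of the HCS as an $N$-particle density, for which Ref.~\cite{BPGM07} offered numerical support, has been disproved. The reason is that the dynamics can be inverted. In a scaling state, the positions and the direction of the velocity determine the whole past, and only one value of the speed makes that past last exactly a time $t$. The states at two different times are mutually singular. There is no conflict with the simulations or with kinetic theory, since few-particle marginals of a singular measure can be smooth. However, the logarithm of the $N$-particle density and its velocity derivatives, which occur in granular response theory, cannot be interpreted as functions.

Full aging survives this change, and the origin of the exponent $3$ can be read from Eq.~(\ref{frozen}). The inverse speed grows linearly on average, at a rate that does not depend on its current value. A fluctuation present at time $t'$ is thus retained as a shift of the origin of time. A shift in the law $E\propto t^{-2}$ changes the energy by an amount proportional to $t^{-3}$. The density affects $K$ and $e$, but it does not enter this mechanism. This is in line with the insensitivity to density observed in Ref.~\cite{BPGM07}.

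Theorems \ref{t1} and \ref{t2} hold for every $N$, $\sigma$, and $\alpha$ considered here. Theorem~\ref{t3} has a narrower scope. Its states live on hyperbolic Cantor sets, the amplitude $e$ depends on the set chosen, and convergence of smooth ensembles to an HCS has not been proved. The allowed range of $\eps$ depends on $N$, $\sigma$, and the required closeness to equilibrium, and it is not explicit. The particular systems simulated in Ref.~\cite{BPGM07} are therefore not claimed to be covered. Equation (\ref{bound}) gives a small relative error for $t/t'\ll\eps^{-1/2}$, and does not identify the ultimate decay at fixed $\alpha$.

The density is restricted only by the connectedness of $Q$, inherited from the ergodic theorem for hard balls, and by the exceptional diameters. The latter matter only for the strict positivity of the limit of $e$, and the rest of the proof of Eq.~(\ref{main}) does not depend on them. For an even number of spheres, it has not been shown that they are rare.

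\appendix
\section{The exceptional diameters}

Let $Z(\sigma)$ be the volume of $Q$, and consider the range in which it is positive. Under $\nu$, the tangential part of $\hat v$ is uniform in the unit ball $B^{D-1}$, so $\langle c^2\rangle_\nu=2/(D+1)$. The mean free path is \cite{Ch97}
\[
\langle\ell\rangle_\nu=\frac{Z\,|S^{D-1}|}{|\partial Q|\,|B^{D-1}|}.
\]
The distance between two particles has a gradient of norm $\sqrt2$ in $Q$, so $|\partial Q|=-\sqrt2\,Z'$. For even $D$, the ratio $|S^{D-1}|/|B^{D-1}|$ is a rational multiple of $\pi$. In that case
\begin{equation}
\label{eos}
K_0(\sigma)=-\frac{b_D}{\pi}\,\frac{Z'(\sigma)}{Z(\sigma)}>0,
\end{equation}
with $b_D$ a positive algebraic number.

The function $Z$ satisfies a nontrivial linear differential equation with coefficients in $\mathbb{Q}[\sigma]$. This is an instance of the theory of holonomic integrals \cite{Be72,Oa13}. Since the field of coefficients is essential here, the standard counting argument is recalled.

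Fix one particle at the origin. Up to a constant factor, $Z(\sigma)=\int 1_\Omega(\sigma,q)\,dq$. Here $\Omega\subset\mathbb{R}^{D+1}$ is the bounded open set on which $0<\sigma<1/2$, the coordinates lie in $(0,1)$, and no two periodic images overlap. It is defined by the positivity of finitely many polynomials with rational coefficients. Let $\Delta$ be their product.

The number of operators $\sigma^i\partial_\sigma^j\partial_q^{\,l}$ with $i+j+|l|\leq k$ is of order $k^{D+2}$. Each maps $\Delta^s$ to $\Delta^{s-k}$ times a polynomial in $(\sigma,q)$ of degree $O(k)$, with coefficients in $\mathbb{Q}[s]$. These polynomials span a space of dimension $O(k^{D+1})$ over $\mathbb{Q}(s)$. For large $k$, some linear combination of the operators therefore annihilates $\Delta^s$. Its coefficients can be chosen in $\mathbb{Q}[s]$, not all vanishing at $s=0$.

For $s>k$, the same combination annihilates the $C^k$ function $1_\Omega\Delta^s$. By analytic continuation it does so, in the sense of distributions, for all $s>0$. Letting $s\to0$ gives a nontrivial relation with rational coefficients,
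\[
\sum_l R_l(\sigma,\partial_\sigma)\,\partial_q^{\,l}1_\Omega=0 .
\]
Choose a multi-index $l$ of smallest length with $R_l\neq0$. Multiplication by $q^l$ and integration over $q$ leave only $R_lZ=0$. Thus
\begin{equation}
\label{ode}
\sum_{j=0}^{J}p_j(\sigma)Z^{(j)}(\sigma)=0,\qquad p_j\in\mathbb{Q}[\sigma],\quad p_J\neq0 .
\end{equation}
In particular, $Z$ is analytic away from finitely many points.

Suppose that $D$ is even and that uncountably many diameters are exceptional. There are only countably many polynomials with rational coefficients. Some nonzero $W\in\mathbb{Q}[\sigma,y]$ then satisfies $W(\sigma,K_0(\sigma))=0$ for uncountably many $\sigma$, and by analyticity on an interval. On that interval, Eq.~(\ref{eos}) reads $Z'=\pi gZ$, where $g$ is a nonvanishing function algebraic over $\mathbb{Q}(\sigma)$.

By induction, $Z^{(j)}/Z$ is a polynomial of degree $j$ in $\pi$, with leading coefficient $g^j$. Its other coefficients are integer polynomials in $g$ and its derivatives. Divide Eq.~(\ref{ode}) by $Z$, and evaluate it at a rational $\sigma$ where $p_J\neq0$ and where $g$ and its derivatives have algebraic values. All but finitely many rational points of the interval qualify. The result is a polynomial equation for $\pi$ with algebraic coefficients and nonzero leading coefficient $p_Jg^J$. This contradicts the transcendence of $\pi$. For even $D$, the set of exceptional diameters is therefore at most countable.

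\end{document}
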